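\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\eq}{\mathbb{E}_{\mathbb{Q}}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\capa}{Cap}

\begin{document}

\title[Schrödinger kernels with the exact Gaussian term]
{Integral kernels of Schrödinger semigroups: two-sided estimates with the exact Gaussian term for all nonnegative locally bounded potentials}
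\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate the heat kernel of $-\Delta+V$ from both sides for an arbitrary nonnegative locally bounded potential in $\R^d$, $d\geq1$. Both bounds are global in space and time, uniform in $V$, and contain the Gauss--Weierstrass kernel with no change of its exponent. The potential enters through a single number $N$, the length of a shortest chain whose steps are limited by a velocity-dependent critical time. The ratio of the two kernels lies between $e^{-CN}$ and $C\exp(-cN/\log(2+|x-y|^2/(tN)))$. In particular, every such potential admits qualitatively sharp two-sided estimates. Each bound is attained. For $d\geq2$ we also show that the logarithm cannot be removed by replacing $N$ with any other least action functional.
\end{abstract}

\maketitle

\section{Introduction}

Let $H=-\Delta+V$ be a Schrödinger operator in $L^2(\R^d)$, $d\geq1$, with a nonnegative, locally bounded Borel potential $V$. The operators $e^{-tH}$ have a positive, symmetric and jointly continuous kernel $u_t(x,y)$, and
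\[
u_t(x,y)\leq g_t(x,y):=(4\pi t)^{-d/2}\exp\Big(-\frac{|x-y|^2}{4t}\Big),
\]
see \cite{Simon}. Our aim is to determine how small the ratio $u_t/g_t$ is, with no further assumption on $V$ and for all $t,x,y$.

The closest earlier work is that of Baraniewicz and Kaleta \cite{BK}. For every $V$ as above they bound $u_t$ by $g_{at}$, $a>1$, times two factors built from the infima of $V$ near $x$ and $y$. Their lower bound uses the suprema of $V$ over balls centred at the origin. The two bounds agree, up to constants in the exponents, for confining potentials comparable to a doubling radial profile. Chen and Wang treated that class independently \cite{CW1}, and later potentials comparable to negative powers of $|x|$ \cite{CW2}. For reverse Hölder potentials, Shen \cite{Shen} estimated the Green function from both sides by means of a critical radius, and Kurata \cite{Kurata} gave an upper bound for the heat kernel. For smooth potentials with bounds on their derivatives, estimates in terms of the classical action go back to Li and Yau \cite{LY}.

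The two-sided estimates in \cite{BK,CW1,CW2} have different Gaussian terms above and below. They therefore leave an uncertainty of size $\exp(c|x-y|^2/t)$, which hides any smaller effect of the potential. Results that keep $g_t$ on both sides were obtained by Zhang \cite{Zhang} and by Bogdan, Dziubański and Szczypkowski \cite{BDS}. They characterize the potentials for which $u_t/g_t$ is bounded below, but do not give its size when it is small.

Theorems \ref{th:upper} and \ref{th:lower} keep $g_t$ on both sides for every $V$, and describe the potential by the same quantity in both bounds. They determine $\log(g_t/u_t)$ up to a logarithmic factor. This factor is bounded unless the Gaussian term dominates, so the resulting estimates of $u_t$ are qualitatively sharp without any symmetry, growth or regularity condition. One would most like to have an action functional that describes $\log(g_t/u_t)$ with no logarithmic factor at all. Theorem \ref{th:sharp} shows that for $d\geq2$ no such functional exists.

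Section \ref{sec:results} states the results and outlines the arguments, and Section \ref{sec:prelim} collects preliminary facts. The upper and the lower bound are proved in Sections \ref{sec:upper} and \ref{sec:lower}. Section \ref{sec:appl} contains the comparison with \cite{BK}, explicit estimates for confining potentials, and the examples that prove sharpness.

\subsection*{Notation}
We write $B_r(z)$ for the open ball with centre $z$ and radius $r$, and $a\wedge b$, $a\vee b$ for the minimum and the maximum. The letters $c,C$ denote positive constants that may change from line to line. Unless stated otherwise, they depend only on $d$ and on the parameter $\eta$ fixed below. We write $f\asymp g$ if $cg\leq f\leq Cg$.

\section{Presentation of results}\label{sec:results}

Let $(Y_s)_{s\geq0}$ be the Brownian motion with generator $\Delta$, started at $0$. For $v,z\in\R^d$ and $\sigma>0$ put
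\[
\kappa_v(z,\sigma):=1-\ex\exp\Big(-\int_0^\sigma V(z+sv+Y_s)\,ds\Big).
\]
Up to a factor $e$, this is a capacity of $V$ computed from the Gaussian kernel (Lemma \ref{lem:cap}). Fix $\eta\in(0,\eta_0]$, where $\eta_0=\eta_0(d)\leq1/4$ is a sufficiently small constant. The \emph{critical time} at the point $z$ and the velocity $v$ is
\[
\tau_v(z):=\sup\{\sigma>0:\ \kappa_v(z,\sigma)\vee\kappa_{-v}(z,\sigma)\leq\eta\}\in(0,\infty].
\]
Given $t>0$ and $x,y\in\R^d$, we always write
\[
v:=\frac{y-x}{t},\qquad D:=\frac{|x-y|^2}{t}.
\]
The \emph{chain number} $N=N_t(x,y)$ is the least $n\geq1$ for which there are points $x=x_0,x_1,\dots,x_n=y$ and times $\ell_1,\dots,\ell_n>0$ with sum $t$ such that
\begin{equation}\label{eq:chain}
4\ell_i\leq\tau_v(x_{i-1})\wedge\tau_v(x_i),\qquad |x_i-x_{i-1}-\ell_iv|^2\leq100d\,\ell_i,\qquad i=1,\dots,n.
\end{equation}
It is finite by Lemma \ref{lem:elem}(a).

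\begin{theorem}\label{th:upper}
There is $c_1=c_1(d,\eta)>0$ such that for every locally bounded $V\geq0$, all $x,y\in\R^d$ and $t>0$,
\[
u_t(x,y)\leq\exp\Big(1-\frac{c_1N}{\log(2+D/N)}\Big)\,g_t(x,y).
\]
\end{theorem}

\begin{theorem}\label{th:lower}
There is $c_2=c_2(d)>0$ such that for every locally bounded $V\geq0$, all $x,y\in\R^d$ and $t>0$,
\[
u_t(x,y)\geq e^{-c_2N}g_t(x,y).
\]
\end{theorem}

For a constant potential, $N\asymp1+tV$, so the lower bound is attained. The next theorem shows that the upper bound is attained too, and that the gap between them is not due to our choice of $N$. We write $z=(z_1,z')\in\R\times\R^{d-1}$ and $e_1=(1,0)$.

\begin{theorem}\label{th:sharp}
\textup{(1)} Let $n\geq1$ be an integer, $R\geq2$, $t=nR$, $x=0$ and $y=te_1$. Let $V$ be the indicator of $\bigcup_{k=0}^n\{|z_1-kR|\leq1\}$. Then $D=nR$, $N\asymp n\log R$, and
\[
u_t(x,y)\geq\exp\Big(-\frac{CN}{\log(2+D/N)}\Big)\,g_t(x,y).
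\]

\textup{(2)} Let $d\geq2$ and $V(z)=|z'|^2\1_{\{|z_1|<1\}}$. Let $\Phi_t(x,y)$ be any real function satisfying
\begin{equation}\label{eq:subadd}
\Phi_{2t}(x,y)\leq\Phi_t\Big(x,\frac{x+y}2\Big)+\Phi_t\Big(\frac{x+y}2,y\Big).
\end{equation}
Suppose that for some constant $K\geq1$, some positive function $\omega$ and all $t,x,y$,
\[
K^{-1}e^{-\Phi_t(x,y)}g_t(x,y)\leq u_t(x,y)\leq Ke^{-\Phi_t(x,y)/\omega(D)}g_t(x,y).
\]
Then $\liminf_{D\to\infty}\omega(D)/\log D>0$.
\end{theorem}

Condition \eqref{eq:subadd} holds for $N$, because chains can be concatenated. For the same reason it holds for every least action $\inf_\gamma\int_0^t\mathcal L(\gamma,\dot\gamma)\,ds$, even if the Lagrangian $\mathcal L$ depends on $V$ and on the parameter $v$ in an arbitrary way. Part (2) says nothing about descriptions that violate \eqref{eq:subadd}, for instance through additional polynomial prefactors.

\subsection*{The form of the estimates and the constants}
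The number $N$ is a discrete counterpart of the least action for the Lagrangian $|\dot\gamma-v|^2+1/\tau_v(\gamma)$. The first condition in \eqref{eq:chain} forces short steps where the potential is strong. The second forces short steps where the chain departs from uniform motion. Uniform motion is free, since its cost is already contained in $g_t$.

For $v=0$, the length $\sqrt{\tau_0}$ plays the part of the critical radius in \cite{Shen} and of the capacitary radius of Maz'ya and Shubin \cite{MS}. That one has to look at $V$ along drifting paths in order to keep $g_t$ is known from \cite{Zhang,BDS}.

If the Gaussian term may be changed to $g_{at}$, as in \cite{BK}, then the logarithm becomes a constant (Corollary \ref{cor:qual}). Our bounds imply those of \cite{BK} up to the numerical rates in the exponents. Those rates are absolute in \cite{BK}, whereas ours depend on $d$.

\subsection*{Outline of the proofs}
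For the upper bound we condition the Brownian bridge to survive and build a chain from its paths by repeated bisection. The total cost $\log(g_t/u_t)$ controls, at each time scale, how often the conditioned bridge is near an obstacle. Summing over the scales above $|v|^{-2}$ produces the logarithm. All smaller scales are handled at once by a Hardy inequality.

For the lower bound we lead the bridge through a sequence of balls, as in the chaining argument of Aronson \cite{Aronson}. No Harnack inequality is available, and neighbouring steps of a chain may have very different lengths. We work with averages over balls, and a combinatorial lemma selects the steps that can be skipped.

\section{Preliminaries}\label{sec:prelim}

We fix $t,x,y$ and pass to the frame moving with velocity $v$. For $p=(s,z)\in\R\times\R^d$ put
\[
\widetilde V(p)=V(x+sv+z),\qquad\kappa^\pm(p,\sigma)=\kappa_{\pm v}(x+sv+z,\sigma),\qquad\tau(p)=\tau_v(x+sv+z).
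\]
Thus $\kappa^+$ and $\kappa^-$ are the killing probabilities, at rate $\widetilde V$, for the Brownian motion run from $p$ forwards and backwards in time. They are continuous and nondecreasing in $\sigma$. Two points $p=(s,z)$, $p'=(s',z')$ with $s<s'$ form a \emph{link} if
\[
4(s'-s)\leq\tau(p)\wedge\tau(p')\qquad\text{and}\qquad|z'-z|^2\leq100d\,(s'-s).
\]
Then $N$ is the least number of links leading from $o=(0,0)$ to $o'=(t,0)$.

Let $\phi(p,p')$ be the mean of $\exp(-\int\widetilde V)$ along the Brownian bridge from $p$ to $p'$. Adding a linear function to a bridge gives a bridge. Hence, by the Feynman--Kac formula, $\phi(p,p')$ equals $u_{s'-s}/g_{s'-s}$ at $(x+sv+z,\,x+s'v+z')$. In particular, $\phi$ is continuous, $0<\phi\leq1$, and
\[
F:=\log\frac{g_t(x,y)}{u_t(x,y)}=-\log\phi(o,o').
\]
We denote by $(X_s)_{0\leq s\leq t}$ the bridge from $o$ to $o'$, by $\pr$ its law and by $(\mathcal F_s)$ its filtration. We put
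\[
Z_s=(s,X_s),\qquad A_{a,b}=\int_a^b\widetilde V(Z_s)\,ds,\qquad\delta(s)=\frac{s(t-s)}{t}.
\]
Each coordinate of $X_s$ has variance $2\delta(s)$. The time reversal $s\mapsto t-s$ exchanges $x$ with $y$ and $\kappa^+$ with $\kappa^-$. It preserves $\pr$, $\tau$, $F$ and $N$.

\begin{lemma}\label{lem:drift}
\textup{(a)} For all $w,w',z\in\R^d$ we have $\kappa_{w'}(z,\sigma)^2\leq e^{\sigma|w-w'|^2/2}\kappa_w(z,\sigma)$.

\textup{(b)} Let $p=(s,z)$, $0\leq s<t$, $\sigma\leq(t-s)/4$ and $\sigma|z|^2\leq(t-s)^2$. Then
\[
\kappa^+(p,\sigma)^2\leq C\,\ex\big[1-e^{-A_{s,s+\sigma}}\,\big|\,X_s=z\big].
\]
\end{lemma}

\begin{proof}
The Cameron--Martin density of the drift $w'-w$ on $[0,\sigma]$ has second moment $e^{\sigma|w-w'|^2/2}$. So (a) follows from the Cauchy--Schwarz inequality.

For (b) put $T=t-s$. On $[s,s+\sigma]$, the bridge from $p$ to $o'$ has density $M=g_{T-\sigma}(z+Y_\sigma,0)/g_T(z,0)$ with respect to the Brownian motion from $p$. By the Cauchy--Schwarz inequality it is enough to bound $\ex[1/M]$, and a Gaussian integration gives
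\[
\ex[1/M]\leq\Big(\frac{T-\sigma}{T-2\sigma}\Big)^{d/2}\exp\Big(\frac{|z|^2}{4(T-2\sigma)}-\frac{|z|^2}{4T}\Big)\leq(3/2)^{d/2}e.\qedhere
\]
\end{proof}

The next two lemmas serve to evaluate the critical time. For $f\geq0$ on $[0,\sigma]\times\R^d$ let $\mathcal Gf(s,w)=\int_s^\sigma\int g_{r-s}(w,w')f(r,w')\,dw'\,dr$, and define
\[
\capa_v(z,\sigma)=\sup\{\mathcal Gf(0,0):\ 0\leq f(s,w)\leq V(z+sv+w),\ \mathcal Gf\leq1\}.
\]

\begin{lemma}\label{lem:cap}
We have $e^{-1}\capa_v(z,\sigma)\leq\kappa_v(z,\sigma)\leq\capa_v(z,\sigma)$.
\end{lemma}

\begin{proof}
Let $h_f(s,w)$ be the probability that the Brownian motion from $(s,w)$, killed at rate $f$, is alive at time $\sigma$. The Markov property gives $1-h_f=\mathcal G(fh_f)$. If $f$ is admissible, then $h_f\geq e^{-1}$ by Jensen's inequality, so $\kappa_v(z,\sigma)\geq1-h_f(0,0)\geq e^{-1}\mathcal Gf(0,0)$. Conversely, for $f_0(s,w)=V(z+sv+w)$ the function $f=f_0h_{f_0}$ is admissible and $\mathcal Gf(0,0)=\kappa_v(z,\sigma)$.
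\end{proof}

Since $\eta\leq\eta_0$ is arbitrary, Theorems \ref{th:upper} and \ref{th:lower} remain true if $\capa$ replaces $\kappa$ in the definition of $\tau_v$.

\begin{lemma}\label{lem:elem}
\textup{(a)} If $V\leq\lambda$ on $B_r(z)$, then $\tau_v(z)\geq c/(\lambda+r^{-2}+|v|/r)$.

\textup{(b)} If $V\geq\lambda>0$ on $B_r(z)$ and $r\geq4\sqrt{d/\lambda}\vee(2|v|/\lambda)$, then $\tau_v(z)\leq1/\lambda$.
\end{lemma}

\begin{proof}
Let $|v|\sigma\leq r/2$. By Doob's inequality, $z\pm sv+Y_s$ leaves $B_r(z)$ before time $\sigma$ with probability at most $8d\sigma/r^2$. In (a) this gives $\kappa_{\pm v}(z,\sigma)\leq\lambda\sigma+8d\sigma/r^2$. In (b) it gives $\kappa_v(z,1/\lambda)\geq(1-e^{-1})/2>\eta$.
\end{proof}

\section{The proof of the upper bound}\label{sec:upper}

In this section we write
\[
G=1+F,\qquad L=\log(2+D/G).
\]
We prove the following estimate first, and derive Theorem \ref{th:upper} from it at the end of the section.

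\begin{theorem}\label{th:N}
We have $N\leq CGL$.
\end{theorem}

Let $\Q=e^{F-A_{0,t}}\,\pr$ be the law of the bridge conditioned to survive. Put $h(p)=\phi(p,o')$ and $h(o')=1$. On $\mathcal F_s$, the density of $\Q$ is $e^{F-A_{0,s}}h(Z_s)$. Hence $\eq[1/h(Z_s)]\leq e^F$, and $\log h(Z_s)$ is $\Q$-integrable. Define
\[
\mu^+(a,b)=\eq\log\frac{h(Z_b)}{h(Z_a)},\qquad0\leq a<b\leq t.
\]
This interval function is additive and $\mu^+(0,t)=F$. Part (a) of the next lemma is a form of the Gibbs variational inequality.

\begin{lemma}\label{lem:Q}
\textup{(a)} If $\Xi$ is $\mathcal F_b$-measurable and bounded below, then
\[
\eq\Xi\leq\mu^+(a,b)+\eq\log\ex\big[e^{\Xi-A_{a,b}}\,\big|\,\mathcal F_a\big].
\]

\textup{(b)} We have $\mu^+\geq0$, and $\mu^+(0,s)\to0$ as $s\downarrow0$.

\textup{(c)} For $0\leq s<t$, $0<\sigma\leq(t-s)/4$ and $\vartheta>0$,
\[
\Q\big(\kappa^+(Z_s,\sigma)>\vartheta,\ \sigma|X_s|^2\leq(t-s)^2\big)\leq C\vartheta^{-2}\mu^+(s,s+\sigma).
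\]
\end{lemma}

\begin{proof}
By Bayes' formula, $\eq[e^\Xi h(Z_a)/h(Z_b)\,|\,\mathcal F_a]=\ex[e^{\Xi-A_{a,b}}\,|\,\mathcal F_a]$. Jensen's inequality gives (a). Taking $\Xi=0$ and using $-\log r\geq1-r$, we get
\[
\mu^+(a,b)\geq\eq\,\ex\big[1-e^{-A_{a,b}}\,\big|\,\mathcal F_a\big]\geq0.
\]
Together with Lemma \ref{lem:drift}(b) and Chebyshev's inequality, this yields (c). Finally, $0\leq-\log h(Z_s)\to F$ as $s\downarrow0$, so Fatou's lemma gives $\limsup_{s\downarrow0}\mu^+(0,s)\leq0$.
\end{proof}

Time reversal gives a second interval function $\mu^-$, for which the mirror image of Lemma \ref{lem:Q} holds. We put $\mu=\mu^++\mu^-$.

Next we divide $(0,t)$ into pieces that shrink geometrically towards both ends. For $\gamma\in[-\infty,\infty]$ let $t_\gamma=t/(1+2^{-\gamma})$. Then $t-t_\gamma=t_{-\gamma}$ and $dt_\gamma/d\gamma=\delta(t_\gamma)\log2$. For $j\in\Z$ put
\[
\delta_j=2^{-|j|}t,\qquad J_j=[t_j,t_{j+2}],\qquad\mu_j=\mu(t_{j-1},t_{j+3}),\qquad q_j=\sup_{s\in J_j}\frac{\eq|X_s|^2}{\delta(s)}.
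\]
Note that $\delta(t_\gamma)\asymp\delta_j$ for $|\gamma-j|\leq3$, and that
\begin{equation}\label{eq:summu}
\sum_{j\in\Z}\mu_j\leq8F.
\end{equation}

\begin{lemma}\label{lem:q}
For every finite $S\subset\Z$ we have $\sum_{j\in S}q_j\leq3d\,\#S+CF$.
\end{lemma}

\begin{proof}
Choose any $s_j=t_{\gamma_j}\in J_j$, $j\in S$. Each coordinate of $(X_{s_j}/\sqrt{\delta(s_j)})_{j\in S}$ is, under $\pr$, a centred Gaussian vector with covariances $2\cdot2^{-|\gamma_i-\gamma_j|/2}$. The row sums of this matrix are bounded by an absolute constant. So are its eigenvalues $\nu_i$, and $\sum\nu_i=2\,\#S$. For a small absolute $\lambda>0$ and $\Xi=\lambda\sum_j|X_{s_j}|^2/\delta(s_j)$ we thus have
\[
\log\ex e^\Xi=-\frac d2\sum_i\log(1-2\lambda\nu_i)\leq3d\lambda\,\#S.
\]
Now apply Lemma \ref{lem:Q}(a) with $a=0$ and $b=t$.
\end{proof}

The small time scales will be controlled by
\[
\tau_*(z):=\sup\{\sigma>0:\ \kappa_0(z,\sigma)\leq\eta^2/2\}.
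\]
The next proof starts with a Hardy inequality for the weight $1/\tau_*$. An inequality of this kind, for absorption at the boundary of a domain, appears in \cite{CXYYZ}. The second step is the exponential weight method of Davies \cite{Davies}.

\begin{lemma}\label{lem:Hardy}
There is $c_*=c_*(d,\eta)>0$ with the following property. Let $T_1,T_2,T_3>0$, $T=T_1+T_2+T_3$, and let $(\widehat X_s)_{0\leq s\leq T}$ be a Brownian bridge with arbitrary endpoints. Then
\[
\ex\exp\Big(\int_{T_1}^{T_1+T_2}\Big(\frac{c_*}{\tau_*}-V\Big)(\widehat X_s)\,ds\Big)\leq\Big(\frac{T^2}{4T_1T_3}\Big)^{d/4}.
\]
\end{lemma}

\begin{proof}
Let $f\in C_c^\infty(\R^d)$. The Feynman--Kac formula gives
\[
\kappa_0(z,\sigma)|f(z)|\leq|f(z)-e^{-\sigma H}f(z)|+\ex|f(z+Y_\sigma)-f(z)|.
\]
The last term is at most $\int_0^1\ex\big[|Y_\sigma|\,|\nabla f(z+rY_\sigma)|\big]dr$. Since $|w|g_\sigma(0,w)\leq C\sqrt\sigma\,g_{2\sigma}(0,w)$, it is bounded by $C\sqrt\sigma\,\mathcal M|\nabla f|(z)$, where $\mathcal M$ is the Hardy--Littlewood maximal operator. If $\tau_*(z)<\infty$, we square and integrate against $d\sigma/\sigma^2$ over $(\tau_*(z),2\tau_*(z))$, where $\kappa_0>\eta^2/2$. Thus, for every $z$,
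\[
\frac{|f(z)|^2}{\tau_*(z)}\leq C\int_0^\infty|f(z)-e^{-\sigma H}f(z)|^2\,\frac{d\sigma}{\sigma^2}+C\big(\mathcal M|\nabla f|(z)\big)^2.
\]
We integrate in $z$. The spectral theorem, the identity $\int_0^\infty(1-e^{-\sigma\lambda})^2\sigma^{-2}d\sigma=2\lambda\log2$ and the $L^2$-boundedness of $\mathcal M$ give
\[
c_*\int\frac{|f|^2}{\tau_*}\leq\int\big(|\nabla f|^2+V|f|^2\big).
\]
As $C_c^\infty(\R^d)$ is a form core, $H-U\geq0$ for $U=(c_*/\tau_*)\wedge k$ and every $k>0$.

Let $\mathcal E$ be the form of $H-U$, let $\psi$ be bounded and Lipschitz, and let $f_s=e^{-s(H-U)}f$ for a real $f\in L^2$. Then
\[
\frac12\frac d{ds}\|e^{-\psi}f_s\|_2^2=-\mathcal E(e^{-\psi}f_s)+\big\||\nabla\psi|e^{-\psi}f_s\big\|_2^2\leq\|\nabla\psi\|_\infty^2\|e^{-\psi}f_s\|_2^2.
\]
Let $z_0,z_1$ be the endpoints of the bridge and $w=(z_1-z_0)/T$. We apply the last inequality to truncations of $\psi(z)=w\cdot z/2$ and pass to the limit by dominated convergence. This gives
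\begin{align*}
\big\langle g_{T_1}(z_0,\cdot),e^{-T_2(H-U)}g_{T_3}(\cdot,z_1)\big\rangle
&\leq e^{T_2|w|^2/4}\,\|e^\psi g_{T_1}(z_0,\cdot)\|_2\,\|e^{-\psi}g_{T_3}(\cdot,z_1)\|_2\\
&=(8\pi T_1)^{-d/4}(8\pi T_3)^{-d/4}e^{-T|w|^2/4}.
\end{align*}
It remains to divide by $g_T(z_0,z_1)$, use the Feynman--Kac formula and let $k\to\infty$.
\end{proof}

\begin{lemma}\label{lem:int}
For every $j\in\Z$,
\[
\eq\int_{J_j}\frac{ds}{\tau(Z_s)}\leq Cw_j,\qquad\text{where}\quad w_j:=1+q_j+G\delta_j/t+L\mu_j.
\]
\end{lemma}

\begin{proof}
Let $\sigma_1=(c\delta_j)\wedge(t/G)$, with $c$ so small that $\sigma_1\leq\delta(s)/4$ and $[s-\sigma_1,s+\sigma_1]\subset[t_{j-1},t_{j+3}]$ for all $s\in J_j$. Let $\Sigma$ be the set of those $\sigma=2^{-k}\sigma_1$, $k\geq0$, for which $\sigma|v|^2\geq1$. Since $\sigma_1|v|^2\leq D/G$, we have $\#\Sigma\leq CL$. Denote by $E_\sigma$ the set of $p=(s,z)$ such that
\[
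\kappa^+(p,\sigma)\vee\kappa^-(p,\sigma)>\eta\qquad\text{and}\qquad\sigma|z|^2\leq\delta(s)^2.
\]
We claim that for $p=(s,z)$ with $s\in J_j$,
\begin{equation}\label{eq:pointwise}
\frac1{\tau(p)}\leq\frac1{\sigma_1}+\frac1{\tau_*(x+sv+z)}+\frac{2|z|^2}{\delta(s)^2}+\sum_{\sigma\in\Sigma}\frac2\sigma\1_{E_\sigma}(p).
\end{equation}
This is clear if $\tau(p)\geq\sigma_1$, so let $\tau(p)<\sigma_1$. If $\tau(p)|v|^2<1$, then Lemma \ref{lem:drift}(a) gives $\kappa_0(x+sv+z,\sigma)>\eta^2/2$ for all $\sigma$ slightly larger than $\tau(p)$. Hence $\tau_*(x+sv+z)\leq\tau(p)$. If $\tau(p)|v|^2\geq1$, there is $\sigma\in\Sigma$ with $\tau(p)<\sigma\leq2\tau(p)$. Then either $p\in E_\sigma$ or $1/\sigma<|z|^2/\delta(s)^2$. This proves \eqref{eq:pointwise}.

We put $p=Z_s$, integrate over $J_j$ and take the $\Q$-expectation. The first term contributes at most $C(1+G\delta_j/t)$, and the third at most $Cq_j$.

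For the second term take $a=t_{j-1}$, $b=t_{j+3}$ and $\Xi=c_*\int_{J_j}ds/\tau_*(x+sv+X_s)$. Given $\mathcal F_a$ and $X_b$, the process $x+sv+X_s$ is a Brownian bridge on $[a,b]$ under $\pr$. So Lemma \ref{lem:Hardy} gives $\ex[e^{\Xi-A_{a,b}}\,|\,\mathcal F_a]\leq C$, and Lemma \ref{lem:Q}(a) gives $\eq\Xi\leq\mu_j+C$.

Finally, $\delta(s)\leq s\wedge(t-s)$. By Lemma \ref{lem:Q}(c) and its mirror image, for each $\sigma\in\Sigma$,
\[
\frac1\sigma\int_{J_j}\Q(Z_s\in E_\sigma)\,ds\leq\frac C\sigma\int_{J_j}\mu(s-\sigma,s+\sigma)\,ds\leq2C\mu_j.
\]
Thus the last sum in \eqref{eq:pointwise} contributes at most $CL\mu_j$.
\end{proof}

Let $\theta$ be uniformly distributed on $[0,1]$ and independent of $X$. We write $\overline\ex$ for the expectation with respect to $\Q$ and $\theta$.

\begin{lemma}\label{lem:bisect}
For every $j\in\Z$ there is a random variable $n_j$ with $\overline\ex n_j\leq Cw_j$ such that, almost surely, $n_j$ links lead from $Z_{t_{j+\theta}}$ to $Z_{t_{j+1+\theta}}$.
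\end{lemma}

\begin{proof}
First fix $\theta$, and put $I_0=[a,b]=[t_{j+\theta},t_{j+1+\theta}]$ and $K=100d$. For a dyadic subinterval $I=[s,s']$ of $I_0$ let
\[
e_I=\frac{|X_{s'}-X_s|^2}{|I|},\qquad\xi_I=\frac{|X_s+X_{s'}-2X_{(s+s')/2}|^2}{|I|}.
\]
Call $I$ \emph{fast} if $e_I>K$, and \emph{blocked} if $4|I|>\tau(Z_s)\wedge\tau(Z_{s'})$. If $I$ is neither, then $Z_s$ and $Z_{s'}$ form a link. Starting from $I_0$, bisect each interval that is fast or blocked, and treat its halves in the same way. Let $\cT$ be the family of bisected intervals and $n_j=1+\#\cT$. When $\cT$ is finite, we obtain a chain of $n_j$ links. Let $\cT_k$ consist of the members of $\cT$ of generation less than $k$.

\emph{Fast intervals.} The halves $I',I''$ of $I$ satisfy
\[
e_{I'}+e_{I''}=e_I+\xi_I,\qquad\sqrt{2(e_{I'}\wedge e_{I''})}\geq\sqrt{e_I}-\sqrt{\xi_I}.
\]
With $\Psi(r)=(r-K/4)\vee0$, it follows that
\begin{equation}\label{eq:Psi}
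\Psi(e_{I'})+\Psi(e_{I''})+\frac K4\1_{\{e_I>K\}}\leq\Psi(e_I)+4\xi_I.
\end{equation}
Indeed, $\Psi(e_{I'})+\Psi(e_{I''})\leq\Psi(e_I)+\xi_I$ always holds. Suppose that $e_I>K$. If $e_{I'}\wedge e_{I''}\geq K/4$, the left side of \eqref{eq:Psi} equals $\Psi(e_I)+\xi_I$. Otherwise $\xi_I\geq(1-2^{-1/2})^2K\geq K/12$, so $K/4\leq3\xi_I$. Summing \eqref{eq:Psi} over $\cT_k$ gives
\begin{equation}\label{eq:fast}
\#\{I\in\cT_k:\ I\text{ is fast}\}\leq\frac4Ke_{I_0}+\frac{16}K\sum_{I\in\cT_k}\xi_I.
\end{equation}
Condition $\pr$ on $\mathcal F_a$ and on the values of $X$ at the endpoints of all intervals of one generation. This determines which of these intervals belong to $\cT$. Their variables $\xi_I/2$ are then independent and $\chi^2_d$-distributed, so that $\ex e^{\xi_I/8}=2^{d/2}$. Hence
\[
\Xi=\sum_{I\in\cT_k}\Big(\frac{\xi_I}8-\frac d2\log2\Big)
\]
satisfies $\ex[e^\Xi\,|\,\mathcal F_a]=1$, and $\eq\Xi\leq\mu_j$ by Lemma \ref{lem:Q}(a). We have $64d\log2<K/2$ and $\eq e_{I_0}\leq Cq_j$. So the $\Q$-mean of the left side of \eqref{eq:fast} is at most $\frac12\eq\#\cT_k+C(q_j+\mu_j)$. Every member of $\cT_k$ is fast or blocked. Letting $k\to\infty$, we get
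\begin{equation}\label{eq:tree}
\eq\#\cT\leq2\,\eq\#\{I:\ I\text{ is blocked}\}+C(q_j+\mu_j).
\end{equation}

\emph{Blocked intervals.} The $2^k$ intervals of generation $k$ have length at most $C2^{-k}\delta_j$. Each of their endpoints is a fixed convex combination of $t_{j+\theta}$ and $t_{j+1+\theta}$. As a function of $\theta$, it takes values in $J_j$ and has derivative at least $c\delta_j$. Therefore, for every path,
\[
\int_0^1\#\{I:\ I\text{ is blocked}\}\,d\theta\leq C\int_{J_j}\sum_{k\geq0}\frac{2^k}{\delta_j}\1_{\{\tau(Z_s)<C2^{-k}\delta_j\}}\,ds\leq C\int_{J_j}\frac{ds}{\tau(Z_s)}.
\]
The assertion follows from \eqref{eq:tree} and Lemma \ref{lem:int}.
\end{proof}

Since $w_j\geq1$, we cannot simply sum over $j\in\Z$. Near the ends of $[0,t]$ we will instead cross each long stretch of small cost by a single link.

\begin{proof}[Proof of Theorem \ref{th:N}]
Let $j_0$ be the least integer with $2^{j_0}\geq12d+D$, and let $\varepsilon=\varepsilon(d,\eta)>0$ be chosen below. Let $\cR$ consist of the integers $j$ that satisfy at least one of the following conditions:
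\[
|j|\leq j_0,\qquad q_j>4d,\qquad\Big(\sum_{i<j}\mu_i,\ \sum_{i\leq j}\mu_i\Big]\ \text{contains a multiple of }\varepsilon.
\]
By Lemma \ref{lem:q} and \eqref{eq:summu}, $\#\cR\leq C(\log(2+D)+F)$. Since $\log(2+D)\leq L+\log G$, we get $\#\cR\leq CGL$.

A \emph{gap} is a pair $\alpha<\beta$ of consecutive elements of $\cR\cup\{-\infty,\infty\}$ with $\beta-\alpha>30$. Every gap has $\beta\leq-j_0$ or $\alpha\geq j_0$. We discuss the first case. In the second, the definitions and arguments are obtained by time reversal.

Put $\sigma=2^{\beta-2}t$, and call $p=(s,z)$ \emph{good} for the gap if $|z|^2\leq36d\,s$ and $\tau(p)\geq\sigma$. We will use that $2^{\gamma-1}t\leq t_\gamma\leq2^\gamma t$ for $\gamma\leq0$. We claim that
\begin{equation}\label{eq:good}
\Q(Z_{t_\gamma}\text{ is good})\geq7/8\qquad\text{for }\gamma\in[\alpha+7,\beta-7].
\end{equation}
Here $\gamma=-\infty$ is allowed when $\alpha=-\infty$, and then \eqref{eq:good} says that $o$ is good.

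To prove the claim, let $s=t_\gamma$. No integer in $(\alpha,\beta)$ belongs to $\cR$. Hence $\eq|X_s|^2\leq4d\,s$, and $\Q(|X_s|^2>36d\,s)\leq1/9$. For the same reason $\mu^+(t_\alpha,t_\beta)\leq\varepsilon$; if $\alpha=-\infty$, we also use Lemma \ref{lem:Q}(b) here. We have $[s,s+\sigma]\subset[t_\alpha,t_\beta]$ and $s\vee\sigma\leq t/(12d)$. In particular $\sigma\leq(t-s)/4$ and $36d\,s\sigma\leq(t-s)^2$. If $\varepsilon$ is small enough, Lemma \ref{lem:Q}(c) gives
\[
\Q\big(\kappa^+(Z_s,\sigma)>e^{-2}\eta^2,\ |X_s|^2\leq36d\,s\big)\leq1/72.
\]
Finally, $\sigma|v|^2\leq2^{-j_0}D\leq1$. By Lemma \ref{lem:drift}(a), the inequality $\kappa^+(Z_s,\sigma)\leq e^{-2}\eta^2$ implies $\kappa^-(Z_s,\sigma)\leq\eta$, and so $\tau(Z_s)\geq\sigma$. This proves \eqref{eq:good}.

Any two good points $(s,z)$, $(s',z')$ with $s\leq t_{\alpha+9}$ and $t_{\beta-9}\leq s'\leq t_{\beta-7}$ form a link. Indeed, $4s'\leq\sigma$ and $s\leq s'/8$, so
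\[
|z-z'|^2\leq36(1+8^{-1/2})^2d\,s'\leq100d\,(s'-s).
\]

Now take two successive gaps $(\alpha,\beta)$ and $(\alpha',\beta')$. Lemma \ref{lem:bisect} joins $Z_{t_{\beta-8+\theta}}$ to $Z_{t_{\alpha'+8+\theta}}$ by $\sum_{j=\beta-8}^{\alpha'+7}n_j$ links. By \eqref{eq:good}, with probability at least $3/4$ each of these two points is good for its gap. By Markov's inequality, we can choose an outcome for which this happens and the number of links is at most twice its mean.

We make such a choice separately for each pair of successive gaps. The chains obtained are joined to one another, and to $o$ and $o'$, by one link per gap. The set $S$ of the indices $j$ that were used satisfies $\#S\leq C\,\#\cR$, and no index was used twice. By Lemma \ref{lem:q} and \eqref{eq:summu},
\[
N\leq1+\#\cR+C\sum_{j\in S}w_j\leq C(\#\cR+G+LF)\leq CGL.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:upper}]
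Put $r=N/G$. If $r\geq1$, then $2+D/G\leq r(2+D/N)$, and Theorem \ref{th:N} gives $r\leq C\log r+C\log(2+D/N)$. Hence $r\leq C\log(2+D/N)$ with a larger $C$. This also holds if $r<1$. Thus $1+F\geq c_1N/\log(2+D/N)$, which is the assertion.
\end{proof}

\section{The proof of the lower bound}\label{sec:lower}

Passing from a long link to a short one forces the bridge into a small ball. This costs the logarithm of the ratio of their lengths, which is not bounded. The first lemma shows that, after skipping some links, the total cost is linear in the length of the chain.

\begin{lemma}\label{lem:skip}
For any $r_1,\dots,r_n>0$ there are indices $1=i_1<\dots<i_m=n$ such that, with $R_l=r_{i_l}$ and $\rho_l=R_l\wedge R_{l+1}$,
\[
\sum_{i_l<k<i_{l+1}}r_k\leq\rho_l\quad(1\leq l<m)\qquad\text{and}\qquad\frac{R_1\cdots R_m}{\rho_1\cdots\rho_{m-1}}\leq e^n\max_kr_k.
\]
\end{lemma}

\begin{proof}
Given $i_l<n$, let $i_{l+1}$ be the largest $j\in(i_l,n]$ with $\sum_{i_l<k<j}r_k\leq r_{i_l}\wedge r_j$. The index $j=i_l+1$ always qualifies. The first assertion is then clear.

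Put $R=\max_lR_l$. For $0<\rho\leq R$, let $1+\nu(\rho)$ be the number of maximal runs of consecutive indices $l$ with $R_l\geq\rho$. Then
\[
\#\{l:R_l\geq\rho\}-\#\{l<m:\rho_l\geq\rho\}=1+\nu(\rho).
\]
Integration against $d\rho/\rho$ over $(\min_lR_l,R)$ gives
\[
\log\frac{R_1\cdots R_m}{\rho_1\cdots\rho_{m-1}}=\log R+\int_0^R\nu(\rho)\,\frac{d\rho}\rho.
\]
Suppose that one run ends at $l$ and the next begins at $l'\geq l+2$. Every $r_k$ with $i_l<k<i_{l'}$ is smaller than $\rho$. For selected indices this holds by definition, and for the others by the first assertion. The sum of these $r_k$ exceeds $\rho$, since otherwise $j=i_{l'}$ would contradict the maximality of $i_{l+1}$. Hence $\nu(\rho)\leq\rho^{-1}\sum_kr_k\1_{\{r_k<\rho\}}$, and the last integral is at most $n$.
\end{proof}

\begin{lemma}\label{lem:product}
Let $\zeta_0,\dots,\zeta_M$ be independent random variables, and let $0\leq f\leq1$ be measurable. If $\ex[1-f(\zeta_k,\zeta_{k+1})]\leq1/16$ for all $k<M$, then $\ex\prod_{k<M}f(\zeta_k,\zeta_{k+1})\geq2^{-M-1}$.
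\end{lemma}

\begin{proof}
For $k<M$ let $S_k=\{\zeta:\ex[1-f(\zeta,\zeta_{k+1})]\leq1/4\}$, and let $S_M$ be the whole space. By Markov's inequality, $\zeta_k\in S_k$ with probability at least $3/4$. Hence $\ex[f(\zeta,\zeta_{k+1})\1_{S_{k+1}}(\zeta_{k+1})]\geq1/2$ for every $\zeta\in S_k$. Now integrate in $\zeta_M,\dots,\zeta_0$, in this order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lower}]
In this proof the constants depend only on $d$. Let $p_i=(s_i,z_i)$, $0\leq i\leq N$, be a chain of links from $o$ to $o'$. Apply Lemma \ref{lem:skip} to $r_i=\sqrt{s_i-s_{i-1}}$, and put $\rho_0=\rho_m=0$. By the first assertion of that lemma, the skipped stretches are short:
\begin{equation}\label{eq:short}
s_{i_{l+1}-1}-s_{i_l}\leq\rho_l^2,\qquad|z_{i_{l+1}-1}-z_{i_l}|\leq10\sqrt d\,\rho_l.
\end{equation}
On the $l$-th selected link, with $i=i_l$, we place three \emph{gates}:
\begin{align*}
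\Gamma_l^{\rm in}&=\{s_{i-1}+\rho_{l-1}^2/4\}\times\overline B_{\rho_{l-1}}(z_{i-1}),\\
\Gamma_l^{\rm mid}&=\{s_i-R_l^2/2\}\times\overline B_{R_l}(z_i),\\
\Gamma_l^{\rm out}&=\{s_i-\rho_l^2/4\}\times\overline B_{\rho_l}(z_i).
\end{align*}
Note that $\Gamma_1^{\rm in}=\{o\}$ and $\Gamma_m^{\rm out}=\{o'\}$. Order the $3m$ gates by time. To the pairs $(\Gamma_l^{\rm in},\Gamma_l^{\rm mid})$ and $(\Gamma_l^{\rm mid},\Gamma_l^{\rm out})$ we assign the scale $r=R_l$, and to $(\Gamma_l^{\rm out},\Gamma_{l+1}^{\rm in})$ the scale $r=\rho_l$. Let $(a,w)$ and $(b,w')$ lie in consecutive gates of scale $r$. By \eqref{eq:short} and the definition of a link, $r^2/4\leq b-a\leq3r^2/2$ and $|w-w'|\leq Cr$. Hence
\begin{equation}\label{eq:gauss}
g_{b-a}(w,w')\geq cr^{-d}.
\end{equation}

Let $\zeta_0,\dots,\zeta_{3m-1}$ be independent and uniformly distributed in the successive gates. We claim that
\begin{equation}\label{eq:avg}
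\ex[1-\phi(\zeta_k,\zeta_{k+1})]\leq C\eta\qquad\text{for every }k.
\end{equation}
For $p=(s,z)$ and $s\leq a<b\leq s+\tau(p)$ we have
\begin{equation}\label{eq:cone}
\iint g_{a-s}(z,w)\,g_{b-a}(w,w')\big(1-\phi((a,w),(b,w'))\big)\,dw\,dw'\leq\kappa^+(p,b-s)\leq\eta,
\end{equation}
where $g_0(z,\cdot)$ is the point mass at $z$. Indeed, the left side is the probability of killing during $[a,b]$ when the potential is switched off before time $a$.

For the pair $(\Gamma_l^{\rm in},\Gamma_l^{\rm mid})$ we use \eqref{eq:cone} with $p=p_{i_l-1}$. On the first gate, $g_{a-s}(z,\cdot)$ dominates $c$ times the uniform distribution. By \eqref{eq:gauss}, so does $g_{b-a}(w,\cdot)$ on the second. This gives \eqref{eq:avg}.

The same choice of $p$ works for $(\Gamma_l^{\rm out},\Gamma_{l+1}^{\rm in})$ if $\rho_l=R_l$. In that case both gates have radius $R_l$, $a-s=3R_l^2/4$, and $b-s\leq9R_l^2/4\leq\tau(p)$.

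For the remaining pairs we use the mirror image of \eqref{eq:cone}. We take $p=p_{i_l}$ for $(\Gamma_l^{\rm mid},\Gamma_l^{\rm out})$, and $p=p_{i_{l+1}}$ for $(\Gamma_l^{\rm out},\Gamma_{l+1}^{\rm in})$ when $\rho_l=R_{l+1}$. This proves \eqref{eq:avg}.

We require $\eta_0$ to be so small that $C\eta_0\leq1/16$ in \eqref{eq:avg}. By the Markov property of the bridge, $g_t(0,0)\phi(o,o')$ is the integral, over the positions at the times of the intermediate gates, of the product of the kernels $g\phi$ between consecutive times. We restrict these positions to the gates. By \eqref{eq:gauss} and Lemma \ref{lem:product},
\[
g_t(0,0)\,\phi(o,o')\geq c^m\prod_{l\leq m}\big(R_l^d\cdot R_l^{-2d}\big)\prod_{1\leq l<m}\big(\rho_l^{2d}\cdot\rho_l^{-d}\big)=c^m\Big(\frac{\rho_1\cdots\rho_{m-1}}{R_1\cdots R_m}\Big)^d.
\]
In each product, the first factor comes from the volumes of the gates and the second from \eqref{eq:gauss}. By Lemma \ref{lem:skip}, the right side is at least $c^me^{-dN}t^{-d/2}$. Since $m\leq N$ and $g_t(0,0)\leq t^{-d/2}$, we conclude that $\phi(o,o')\geq e^{-c_2N}$.
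\end{proof}

\section{Applications, comparison with earlier results and examples}\label{sec:appl}

\subsection{Qualitatively sharp estimates for all potentials}

\begin{corollary}\label{cor:qual}
For every locally bounded $V\geq0$, $1<a\leq2$, $x,y\in\R^d$ and $t>0$,
\[
e^{-c_2N}g_t(x,y)\leq u_t(x,y)\leq C\exp\Big(-\frac{cN}{\log(2+1/(a-1))}\Big)\,g_{at}(x,y).
\]
\end{corollary}

\begin{proof}
We have $g_t\leq2^{d/2}e^{-(a-1)D/8}g_{at}$. If $(a-1)D\geq N$, we combine this with $u_t\leq g_t$. Otherwise $D/N\leq1/(a-1)$, and we use Theorem \ref{th:upper}.
\end{proof}

\subsection{Estimates in terms of profiles}

The bounds of \cite{BK} are expressed through
\[
V_*(x)=\inf_{|z-x|\leq|x|/2}V(z),\qquad V^*(r)=\sup_{|z|\leq2r}V(z).
\]

\begin{lemma}\label{lem:profiles}
Let $\rho=|x|\vee|y|\vee1$ and $\lambda=V^*(\rho)+\rho^{-2}$. Then
\begin{align}
N+D&\geq c\,\min\big\{tV_*(x),\ |x|\sqrt{V_*(x)}\big\},\label{eq:prof1}\\
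N&\leq C+C\min\big\{t\lambda,\ t(1+V^*(1))+\rho\sqrt\lambda\big\}.\label{eq:prof2}
\end{align}
\end{lemma}

\begin{proof}
In \eqref{eq:prof1} we may assume that the minimum is large and exceeds $D$. Then $|v|^2<V_*(x)$. Lemma \ref{lem:elem}(b) with $r=|x|/4$ gives $\tau_v\leq1/V_*(x)$ on $B_{|x|/4}(x)$. A step in \eqref{eq:chain} that starts in this ball lasts at most $1/V_*(x)$ and has length at most $C/\sqrt{V_*(x)}$. The chain either stays in the ball until time $t$ or leaves it, and \eqref{eq:prof1} follows in both cases.

For \eqref{eq:prof2}, note that $|v|\leq2\rho/t$. By Lemma \ref{lem:elem}(a), $\tau_v\geq c/(\lambda+1/t)$ on $\overline B_\rho(0)$. Dividing the segment $[x,y]$ into equal parts gives $N\leq C(1+t\lambda)$. This suffices if $t\leq3t_*$, where $t_*=\rho/\sqrt\lambda$.

If $t>3t_*$, then $|v|\leq\sqrt\lambda$, $1/t\leq\lambda$ and $D\leq2\rho\sqrt\lambda$. We move uniformly from $x$ to $0$ during $[0,t_*]$, and from $0$ to $y$ during $[t-t_*,t]$. Steps of duration at most $c/\lambda$ are allowed, so $C\rho\sqrt\lambda$ of them suffice. In between we stay at $0$, where steps of duration at most $c/(1+V^*(1)+|v|^2)$ are allowed. This takes at most $C(1+t(1+V^*(1))+D)$ steps.
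\end{proof}

We also recall the standard bound
\begin{equation}\label{eq:lambda0}
u_t(x,y)\leq e^{-\lambda_0t/2}\|u_{t/4}(x,\cdot)\|_2\|u_{t/4}(y,\cdot)\|_2\leq Ct^{-d/2}e^{-\lambda_0t/2},
\end{equation}
where $\lambda_0$ is the bottom of the spectrum of $H$. Up to the numerical rates, the upper bound of \cite{BK} follows from Corollary \ref{cor:qual} with $a=3/2$, from \eqref{eq:prof1} applied at $x$ and at $y$, and from \eqref{eq:lambda0}. In the same sense, the lower bounds of \cite{BK} follow from Theorem \ref{th:lower} and \eqref{eq:prof2}.

For the confining potentials of \cite{BK,CW1} the chain number is explicit, and the logarithm is not needed.

\begin{example}[\textbf{Doubling radial profiles}]
Let $V(z)\asymp W(|z|)$ for $|z|\geq1$, where $W>0$ is nondecreasing, unbounded and satisfies $W(2r)\leq CW(r)$. In this example the constants may depend on $V$. With $\rho=|x|\vee|y|\vee1$, put
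\[
M=\min\big\{tW(\rho),\ t+\rho\sqrt{W(\rho)}\big\}.
\]
Then $N\asymp1+M$, and for all $t,x,y$,
\[
c\,e^{-CM}g_t(x,y)\leq u_t(x,y)\leq Ce^{-cM}g_t(x,y).
\]

Indeed, Theorem \ref{th:lower} and \eqref{eq:prof2} give $1+F\leq CN\leq C(1+M)$. It remains to show that $M\leq C(1+F)$. Put $t_*=\rho/\sqrt{W(\rho)}$ and $\sigma=(t\wedge t_*)/8$. Suppose that $\rho\geq2$ and, say, $|x|=\rho$. As $|v|\sigma\leq\rho/4$, the bridge from $x$ to $y$ stays in $B_{\rho/2}(x)$ until time $\sigma$, except with probability at most $Ce^{-c\rho^2/\sigma}$. Since $\rho^2/\sigma\geq\sigma W(\rho)$, we get
\[
1+F\geq c\,\sigma W(\rho).
\]
For $\rho<2$ this inequality is trivial. It settles the case $t\leq t_*$. If $t>t_*$, it gives $D\leq4\rho\sqrt{W(\rho)}\leq C(1+F)$. Then \eqref{eq:lambda0} yields $\lambda_0t/2\leq F+D/4+C\leq C(1+F)$, and $\lambda_0>0$.
\end{example}

\subsection{Thin walls and the necessity of the logarithm}

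Both examples in Theorem \ref{th:sharp} consist of walls that the bridge crosses in a time much shorter than $t$. A wall that is equally permeable everywhere has bounded cost. A wall with a single opening has logarithmic cost, because the bridge has to find the opening. We will use the bound $F\leq\ex A_{0,t}$, which is Jensen's inequality.

\begin{proof}[Proof of Theorem \ref{th:sharp}]
(1) Here $v=e_1$. For $s\leq t/2$, the density of the first coordinate of $se_1+X_s$ at a point $b$ is at most $\sqrt2\,(4\pi s)^{-1/2}e^{-(b-s)^2/(4s)}$. The integral of this function over $s>0$ is at most $\sqrt2$, and the interval $[t/2,t]$ is symmetric. So the bridge spends a bounded expected time in each slab, and $F\leq Cn$. The function $G\mapsto G\log(2+D/G)$ is increasing, so Theorem \ref{th:N} gives $N\leq Cn\log R$.

Let $r(b)$ be the distance from $b\in\R$ to $\{0,R,\dots,nR\}$. For one choice of the sign, $z\pm se_1+Y_s$ reaches the middle plane of the nearest slab by time $r(z_1)$ with probability at least $1/2$. During the next unit of time it is killed with probability at least $c_0$, an absolute constant. We may assume that $\eta_0<c_0/2$, and then $\tau_v(z)\leq r(z_1)+1$.

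Consider a step in \eqref{eq:chain}, of duration $\ell$, that starts at $z$. It changes the first coordinate by at most
\[
\ell+\sqrt{100d\,\ell}\leq2\ell+25d\leq r(z_1)/2+26d.
\]
On the interval that this coordinate traverses we have $r+52d\geq r(z_1)/2+26d$. So the integral of $1/(r+52d)$ over that interval is at most $1$. These intervals cover $[0,nR]$, and therefore
\[
N\geq\int_0^{nR}\frac{db}{r(b)+52d}=2n\log\Big(1+\frac R{104d}\Big)\geq cn\log R.
\]
It follows that $\log(2+D/N)\leq C\log R$, and $F\leq Cn\leq CN/\log(2+D/N)$.

(2) Let $T$ be large, and write the centred bridge as $X=(X^1,X')$. For the bridge from $0$ to $\pm Te_1$ in time $T$, independence of the coordinates gives
\[
F\leq\int_0^T2(d-1)\,s\;\pr\big(|X_s^1|>s-1\big)\,ds\leq C.
\]
Here $D=T$. By the symmetry of the kernels and the assumed upper bound,
\begin{equation}\label{eq:halves}
\Phi_T(-Te_1,0)+\Phi_T(0,Te_1)\leq2(C+\log K)\,\omega(T).
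\end{equation}

Now consider the bridge $(s-T)e_1+X_s$ from $-Te_1$ to $Te_1$ in time $2T$. Let $S$ be the first zero of its first coordinate, and consider the events
\[
\sup_s|X_s^1|\leq T/2,\qquad\sup_{|s-s'|\leq T^{-1/4}}|X_s-X_{s'}|\leq1/2,\qquad|X'_S|\geq T^{1/4}+1.
\]
By Gaussian tail bounds, the first two fail with probabilities at most $Ce^{-cT}$ and $CT^{5/4}e^{-cT^{1/4}}$. On the first event, $S\in[T/2,3T/2]$. Given $X^1$, the vector $X'_S$ is then centred Gaussian with independent coordinates of variance at least $3T/4$. So the probability that the first event holds and the third fails is at most $CT^{-1/4}$.

When all three events hold, $V\geq T^{1/2}$ along the bridge during $[S,S+T^{-1/4}]$. Consequently,
\[
\frac{u_{2T}(-Te_1,Te_1)}{g_{2T}(-Te_1,Te_1)}\leq e^{-T^{1/4}}+CT^{-1/4}.
\]
The assumed lower bound gives $\Phi_{2T}(-Te_1,Te_1)\geq\frac14\log T-C-\log K$. Together with \eqref{eq:subadd} and \eqref{eq:halves}, this shows that $\liminf_{T\to\infty}\omega(T)/\log T>0$.
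\end{proof}

\end{document}
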